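\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum gates on $N$ coupled rf-SQUIDs by a single common tilt, without slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanism is given by which one flux line, common to $N$ inductively coupled rf-SQUIDs, does the work of $N$ independent lines. The mutual inductances are fixed, no auxiliary qubits are added, and every sequence of gates takes exactly as long as on the individually wired array. The full circuit Hamiltonian is treated, with no two-level or rotating-wave approximation. With the circuit left unchanged, the common line approximates every evolution of the wired array in operator norm if and only if the linear network satisfies a rank condition. For any network, a drive of polynomial amplitude suffices if the loops are suitably coupled to the line and the Josephson energies are enlarged by a factor $O(\sqrt{N/\ln N})$. More generally, an amplitude $2^{O(r)}$ times a polynomial allows the factor $O(\sqrt{N/r})$. For $\log_2N\le r\le N$, no guarantee of this form holds with a factor of smaller order. The cost of sharing a line is thus moved from time and qubit number to the strength and speed of the drive.
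\end{abstract}

\maketitle

Superconducting processors have grown to the point where the number of control lines is itself an obstacle, and recent experiments operate several qubits through a shared line\cite{fdm}. A mechanism meant to remove this obstacle must provide single and double qubit gates anywhere in the array. It should also leave the length of the computation unchanged, because the available time is set by decoherence. Hakioglu, Anderson and Wellstood\cite{haw} proposed gates for two rf-SQUIDs with a fixed mutual inductance, using a tilt common to both loops together with resonant pulses. They left the extension to arrays open.

Such arrays belong to the subject of global control\cite{lloyd,cesa}, where the known schemes pay for the missing lines with time. The conveyor belt of Cioni \emph{et al.}\cite{cioni} uses $4N+1$ qubits and two drives, and it needs up to order $N$ shifts to bring a qubit to the gate site. The ring of Menta \emph{et al.}\cite{menta} has no auxiliary qubits, but it uses four global channels and a locally controlled site to which the qubits are routed in turn. Werner\cite{werner} needs only one global field, which may vary slowly, at the price of $O(N^2)$ qubits, polynomially large couplings and a polynomial slowdown. Controllability criteria\cite{hu,bliss} do not bound the time. Frequency multiplexing\cite{fdm,shi} is parallel, but it requires the qubit frequencies to be resolved within a gate time.

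Here we show that a single common tilt can run the array with neither extra qubits nor extra time. Result I gives the exact condition under which this is possible with the circuit unchanged. Result II achieves it with a drive of polynomial amplitude and larger junctions, and Result III shows that the enlargement is of optimal order. To our knowledge, no earlier scheme with one line and spectrally identical qubits avoids both overheads.

\subsection{The mechanism}

The array consists of $N$ loops with equal capacitance $C$ and a positive definite inductance matrix ${\bf L}$, whose off-diagonal entries are the mutual inductances. We set $\hbar=1$ and measure energy in units of $4e^2/C$ and flux in units of $\Phi_0/2\pi$. The fluxes $\varphi_j$ and charges $p_j$ obey $[\varphi_j,p_l]=i\delta_{jl}$. With applied fluxes $x_j(t)$, the Hamiltonian is, up to a scalar,
\begin{equation}
H_x=H_0-x(t)\cdot K\varphi-\sum_jE_j\cos(\varphi_j+\theta_j),\qquad
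H_0=\tfrac12\,p\cdot p+\tfrac12\,\varphi\cdot K\varphi .
\label{ham}
\end{equation}
Here $K={\bf L}^{-1}$, the Josephson energies satisfy $0<E_j\le E$, and the $\theta_j$ are static biases. The eigenvalues of $\Omega=\sqrt K$ lie in $[\omega_-,\omega_+]$ with $\omega_->0$. The evolution over $[0,T]$ is denoted by $U_x$.

In the \emph{wired array} the $x_j(t)$ are independent. With a \emph{common line} they are $x(t)=b\,u(t)$, where the real vector $b$ is fixed at fabrication and $u$ is one real waveform. The \emph{peak flux} is $\max_{j,t}|b_ju(t)|$.

Let $a(t)$ be the classical response of the network without its junctions,
\begin{equation}
\ddot a+Ka=Kx,\qquad a(0)=\dot a(0)=0 .
\label{resp}
\end{equation}
The displacement $D(t)=\exp[i(\dot a\cdot\varphi-a\cdot p)]$ shifts $\varphi$ by $a$ and $p$ by $\dot a$, as for any forced oscillator\cite{mr}. In $D^\dagger H_xD-iD^\dagger\dot D$ the terms linear in $\varphi$ and $p$ cancel by Eq.~(\ref{resp}), so the drive survives only inside the cosines. For complex functions $z_j(t)$ define
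\begin{equation}
H[z]=H_0-\sum_jE_j\,{\rm Re}\big(z_j(t)J_j\big),\qquad J_j=e^{i(\varphi_j+\theta_j)},
\label{hz}
\end{equation}
where ${\rm Re}$ is the Hermitian part, and let $W[z]$ be the evolution under $H[z]$. Then
\begin{equation}
U_x=e^{i\chi}D(T)\,W[e^{ia}],
\label{frame}
\end{equation}
where $e^{ia}$ has components $e^{ia_j(t)}$ and $\chi$ always denotes an overall phase.

We call any measurable $z$ with $|z_j(t)|\le1$ a \emph{protocol}. The argument of $z_j$ tilts the double well of loop $j$, and its modulus sets the barrier. By Eq.~(\ref{frame}), protocols describe everything the wired array can do, up to a known final displacement. They also describe arrays with an additional barrier control on each loop.

The mechanism rests on the boundedness of the Josephson term. The common line may swing the phases $a_j$ very far, and the junctions register only the time averages of $e^{ia_j}$. Three estimates make this precise. They are derived on Schwartz functions, which these evolutions preserve, and extend by continuity.

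\emph{Short intervals:} Duhamel's formula gives
\begin{equation}
\|W[z]-W[z']\|\le E\sum_j\int_0^T|z_j-z_j'|\,dt .
\label{duh}
\end{equation}

\emph{Energy growth:} For a normalized state put $P=(2\langle H_0\rangle/N)^{1/2}$. Under $H[z]$ with $|z_j|\le\Lambda$, the forces $F_j=-E_j{\rm Im}(z_jJ_j)$ have norm at most $\Lambda E$. Hence $d\langle H_0\rangle/dt={\rm Re}\sum_j\langle p_j\psi|F_j\psi\rangle\le NP\Lambda E$, and
\begin{equation}
P(t)\le P(0)+\Lambda Et .
\label{energy}
\end{equation}

\emph{Averaging:} Let $z$ be a protocol, let $|\zeta_j(t)|\le\Lambda$ with $\Lambda\ge1$, and suppose that $|\int_0^t(\zeta_j-z_j)ds|\le\delta$ for all $j$ and $t$. For an input $\psi$ with energy parameter $P$,
\begin{equation}
\|(W[\zeta]-W[z])\psi\|\le NE\delta\,\big[1+T\big(\tfrac12+P+ET+2\Lambda NE\big)\big].
\label{avg}
\end{equation}
To see this we integrate by parts, in the manner of Ref.~\onlinecite{burgarth}. The operator $B(t)=\int_0^t(H[\zeta]-H[z])ds$ is a function of $\varphi$ with norm at most $NE\delta$. Differentiating $W[\zeta]^\dagger W[z]$ and $W[\zeta]^\dagger BW[z]$ with respect to the final time gives
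\[
W[\zeta]^\dagger W[z]-1=iW[\zeta]^\dagger B(T)W[z]+\int_0^TW_t[\zeta]^\dagger\Big([H_0,B]+(H[\zeta]-H[z])B\Big)W_t[z]\,dt ,
\]
where $W_t$ is the evolution up to time $t$. We have $\|H[\zeta]-H[z]\|\le2\Lambda NE$ and $[H_0,J_j^{\pm1}]=J_j^{\pm1}(\frac12\pm p_j)$. Also $\sum_j\|p_jW_t[z]\psi\|\le N(P+ET)$ by Eq.~(\ref{energy}). Together these give Eq.~(\ref{avg}).

\subsection{A realization with the circuit unchanged}

{\bf I.} \emph{Fix any $T>0$. The following are equivalent.}

\emph{(i) The vectors $b,Kb,\dots,K^{N-1}b$ span $\mathbb R^N$.}

\emph{(ii) For all bounded fluxes $x(t)$ on $[0,T]$ and every $\varepsilon>0$, there is a smooth waveform $u$ on the same interval with $\|U_{bu}-e^{i\chi}U_x\|\le\varepsilon$.}

The norm is the operator norm on the whole space $L^2(\mathbb R^N)$, so all excited levels of the SQUIDs are included.

\emph{Sufficiency:} Since $K$ is invertible, (i) is Kalman's rank condition for Eq.~(\ref{resp}) with $x=bu$. Under this condition, $(a,\dot a)$ can be steered between any two values in any positive time by a smooth $u$ that vanishes near both ends of the interval\cite{sontag}. We use such steering on short intervals, a standard device of small-time control\cite{small}.

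Let $a^*$ be the response to the given $x$. Divide $[0,T]$ into cells of length $\tau$. In each cell set $u=0$ for a time $(1-\eta)\tau$. In the remaining time $\eta\tau$, steer $(a,\dot a)$ exactly to the value that $(a^*,\dot a^*)$ has at the end of the cell.

The two responses then start every cell with the same data. While $u=0$ they differ by at most $\frac12\tau^2\sup_t\|Kx\|$. During the steering we use only $|e^{ia_j}-e^{ia_j^*}|\le2$. The final displacements coincide, so Eqs.~(\ref{frame}) and (\ref{duh}) give
\[
\|U_{bu}-e^{i\chi}U_x\|\le NET\big(\tfrac12\tau^2\sup_t\|Kx\|+2\eta\big).
\]
This is below $\varepsilon$ for small $\tau$ and $\eta$.

\emph{Necessity:} If (i) fails, the symmetric matrix $K$ has a unit eigenvector $\hat e$ orthogonal to $b$. Then $\hat e\cdot a(t)=0$ for every $u$. Fix an input of finite energy. By Eqs.~(\ref{frame}) and (\ref{energy}), the final second moment of $\hat e\cdot\varphi$ about $\hat e\cdot a(T)$ is at most $N(P+ET)^2/\omega_-^2$, whatever the drive. The wired array can make $\hat e\cdot a(T)$ arbitrarily large. By Chebyshev's inequality its output is then almost orthogonal to every output of the common line, and (ii) fails.

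\emph{Barrier control:} Under (i), the common line also approximates $W[z]\psi$ for every protocol $z$. Average $z$ over each cell and write the average as $\frac12(e^{i\alpha_j}+e^{i\beta_j})$. Choose a smooth $a(t)$ that vanishes near $0$ and $T$ and, apart from short ramps, equals $\alpha$ on the first half of the cell and $\beta$ on the second. It is the response to $x=a+K^{-1}\ddot a$. By Eq.~(\ref{avg}), $W[e^{ia}]\psi\to W[z]\psi$ as the cells and ramps shrink. Result I now applies to $x$.

\emph{Examples:} For two identical loops, $\det(b,Kb)=K_{12}(b_1^2-b_2^2)$. The symmetric tilt $b_1=b_2$ of Ref.~\onlinecite{haw} therefore fails (i). Indeed it commutes with the exchange of the loops and cannot by itself tell the two qubits apart. Any imbalance $|b_1|\ne|b_2|$ repairs this.

In general, (i) says that ${\bf L}$ has a simple spectrum and no eigenvector orthogonal to $b$. A uniform chain of identical loops with nonzero nearest-neighbor mutual inductance has a simple spectrum, with eigenvectors $\sin[\pi kj/(N+1)]$ for $k=1,\dots,N$. Their sum over $j$ is zero for even $k$ and positive for odd $k$, and their first component is positive. Hence $b=(b_1,1,\dots,1)$ satisfies (i) for every $b_1>1$. A uniform field, with one end loop coupled a little more strongly, controls the whole chain.

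\subsection{A realization with polynomial drive}

Result I does not limit the amplitude. To limit it, we fabricate the junctions with energies $\Lambda E_j$, where $\Lambda>1$, and let the drive average them down to the values $E_jz_j(t)$ of the protocol. This is a site-selective form of the familiar renormalization of the Josephson energy by a fast drive\cite{shapiro}. The network $K$ is now arbitrary. The line is specified by $\kappa=Kb$, which can be given any value by the choice of $b$.

{\bf II.} \emph{Suppose that one of the following holds.}

\emph{(a) The $\kappa_j$ lie in $[1,\frac32]$ and differ pairwise by at least $\gamma\in(0,\frac12]$. The protocol obeys $\sum_j|z_j(t)-1|^2\le S^2$ for some $S>0$, and}
\begin{equation}
\Lambda=1+2S .
\label{lama}
\end{equation}

\emph{(b) For an integer $1\le r\le N$, the $\kappa_j$ are given by Eq.~(\ref{kappa}) below. The protocol is arbitrary, and}
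\begin{equation}
\Lambda=1+8\sqrt{\lceil N/r\rceil}.
\label{lamb}
\end{equation}

\emph{Then for all $T,P,\varepsilon>0$ there is a smooth waveform $u$ on $[0,T]$ such that the array with energies $\Lambda E_j$ satisfies}
\[
\|(U_{bu}-e^{i\chi}W[z])\psi\|\le\varepsilon
\]
\emph{for every normalized $\psi$ with energy parameter at most $P$. The peak flux and its rate of change are bounded by a polynomial in $N,T,1/T,1/\varepsilon,P,\Lambda,E,\omega_+,1/\omega_-$. This polynomial is multiplied by a fixed power of $1/\gamma$ in case (a), and by $2^{O(r)}$ in case (b).}

In case (a) a linear gradient of $\kappa_j$ is enough, and $\Lambda$ depends on the depth of the modulation rather than on $N$. For instance, changing $z_j$ by one percent on 2500 junctions at once requires $\Lambda=2$. In case (b) the choice $r=\lceil\log_2N\rceil$ gives fully parallel control with a polynomial drive and $\Lambda=O(\sqrt{N/\ln N})$.

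For the proof, fix $0<\eta\le1/(2\Lambda)$ and divide $[0,T]$ into cells of length $\tau$. Let $\bar z$ be the average of $z$ over a cell, and put $w_j=(\bar z_j-1)/(\Lambda-1)$. We first find a probability measure $\rho$ on an interval $[-R,R]$ with
\begin{equation}
\Big|\int e^{i\kappa_jy}\,d\rho(y)-w_j\Big|\le2\eta\qquad(j=1,\dots,N),
\label{mom}
\end{equation}
and then turn it into a waveform.

\emph{Graded couplings:} In case (a), $\|w\|\le\frac12$. The vector $q=2w/(1+\sqrt{1-4\|w\|^2})$ satisfies $\|q\|\le1$ and $q/(1+\|q\|^2)=w$. Take $R=4N/(\gamma\eta)$, and give $\rho$ a density on $[-R,R]$ proportional to
\[
f(y)=\Big|1+\sum_lq_le^{-i\kappa_ly}\Big|^2 .
\]
The constant term of $f$ is $1+\|q\|^2$. The constant term of $e^{i\kappa_jy}f$ is $q_j$, because $\kappa_j+\kappa_k-\kappa_l\ge\frac12$ for all $k$ and $l$. Every other frequency in these two functions has modulus at least $\gamma$. In each function, the moduli of the coefficients sum to at most $(1+\sqrt N)^2\le4N$.

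The averages over $[-R,R]$ are therefore $1+\|q\|^2+e_0$ and $q_j+e_j$, with $|e_0|,|e_j|\le4N/(\gamma R)=\eta$. Their ratio $m_j$ is the integral in Eq.~(\ref{mom}). It obeys $|m_j|\le1$ and $m_j-w_j=(e_j-m_je_0)/(1+\|q\|^2)$, which proves Eq.~(\ref{mom}).

\emph{Lacunary couplings:} In case (b), split the loops into groups $g=1,\dots,r$ of at most $n=\lceil N/r\rceil$ members. Member $l$ of group $g$ is given
\begin{equation}
\kappa_{g,l}=Q\,4^g+s_l,\qquad s_l=l+2nl^2,\qquad Q=32n^4 .
\label{kappa}
\end{equation}
By Eq.~(\ref{lamb}), the restriction $w_g$ of $w$ to each group has norm at most $\frac14$. We show that for every $\alpha\in\mathbb C^N$,
\begin{equation}
\max_y\,{\rm Re}\sum_j\alpha_je^{i\kappa_jy}\ \ge\ \tfrac14\sum_g\|\alpha_g\| .
\label{dual}
\end{equation}
The right side is at least ${\rm Re}\sum_j\alpha_jw_j$. So no hyperplane separates $w$ from the compact convex hull of the curve $(e^{i\kappa_jy})_j$, and $w$ lies in that hull. The $\kappa_j$ are integers, so Eq.~(\ref{mom}) holds with $R=\pi$ and no error.

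The proof of Eq.~(\ref{dual}) combines two classical facts of harmonic analysis\cite{rudin}. Put $f_g(y)=\sum_l\alpha_{g,l}e^{is_ly}$.

First, the sum $s_l+s_k$ determines $l+k$ and $l^2+k^2$, and hence the pair $\{l,k\}$. The mean of $|f_g|^4$ over a period is therefore at most $2\|\alpha_g\|^4$. By H\"older's inequality, the mean of $|f_g|$ is at least $\|\alpha_g\|/\sqrt2$.

Second, the phases of the groups can be aligned one after another. Given $y_0$, choose $y_1,\dots,y_r$ successively so that $|y_g-y_{g-1}|\le\pi/(Q4^g)$ and $e^{iQ4^gy_g}f_g(y_0)\ge0$. The point $y=y_r$ satisfies $|y-y_g|\le\pi/(3Q4^g)$ for $0\le g\le r$. Each phase is thus off by at most $\pi/3$. Since $s_l\le3n^3$, we also have
\[
|f_g(y)-f_g(y_0)|\le3n^3\sqrt n\,\|\alpha_g\|\,\frac{\pi}{3Q}\le\frac{\pi}{32}\|\alpha_g\| .
\]
The left side of Eq.~(\ref{dual}) is therefore at least $\sum_g\big(\frac12|f_g(y_0)|-\frac{\pi}{32}\|\alpha_g\|\big)$ for every $y_0$. Averaging over $y_0$ and using $\frac1{2\sqrt2}-\frac\pi{32}>\frac14$ proves Eq.~(\ref{dual}).

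\emph{The waveform:} By Carath\'eodory's theorem, $\rho$ may be replaced by a measure with at most $2N+1$ atoms and the same $N$ integrals. Form a probability measure $\mu$ from three parts:
\begin{itemize}
\item $\rho$, with weight $(1-\eta)(1-1/\Lambda)$;
\item the point $0$, with weight $(1-\eta)/\Lambda$;
\item one point, with weight $\eta$, placed so that $\mu$ has mean zero.
\end{itemize}
The last point has modulus at most $R/\eta$. Since $1+(\Lambda-1)w_j=\bar z_j$, Eq.~(\ref{mom}) gives
\begin{equation}
\Big|\Lambda\int e^{i\kappa_jy}\,d\mu(y)-\bar z_j\Big|\le4\Lambda\eta .
\label{mu}
\end{equation}

Let $v_0(t)$ be the step function that visits the atoms of $\mu$ in turn within each cell, ending at $0$, and stays at each for a time proportional to its weight. Set $v_0=0$ for $t<0$. Let $v$ be the convolution of $v_0$ with a fixed smooth probability density, rescaled to have support in $(0,t_s)$, where $t_s=\eta\tau/(2N+3)$.

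Then $v=v_0$ outside a fraction $\eta$ of each cell. Both $v$ and $\dot v$ vanish at $t=0$. They also vanish at $t=T$, since the last stay at $0$ is longer than $t_s$. Because $v_0$ has mean zero on every cell, $\tilde v(t)=\int_0^tv\,ds$ obeys $|\tilde v|\le R\tau/\eta$. We apply the waveform
\begin{equation}
u=\ddot v .
\end{equation}

\emph{The error:} Write the response as $a=\kappa v+d$. Equation (\ref{resp}) becomes $\ddot d+Kd=-K\kappa v$. One integration by parts gives
\[
d(t)=-\int_0^tK\cos[\Omega(t-s)]\,\kappa\,\tilde v(s)\,ds .
\]
Thus $\|d\|$ and $\|\dot d\|$ are at most $\omega_+^2(1+T+\omega_+T)\|\kappa\|R\tau/\eta$. Take the largest $\tau\le\eta T$, with $T/\tau$ an integer, for which this bound is at most $\eta$.

The enlarged array evolves by $e^{i\chi}D(T)W[\zeta]$ with $\zeta=\Lambda e^{ia}$. In $\int_0^t(\zeta_j-z_j)ds$, the complete cells contribute at most $4\Lambda\eta T$ from Eq.~(\ref{mu}), $2\Lambda\eta T$ from the smoothing and $\Lambda\eta T$ from $d$. The last, incomplete cell contributes at most $2\Lambda\tau$. Hence Eq.~(\ref{avg}) applies with $\delta=9\Lambda\eta T$.

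The final displacement is by $(d(T),\dot d(T))$. Bounding its generator by Eq.~(\ref{energy}) gives
\[
\|(D(T)-1)W[z]\psi\|\le\eta\sqrt N\,(P+ET)(1+1/\omega_-).
\]
The total error is therefore $\eta$ times a polynomial in the listed quantities, and an inverse polynomial $\eta$ makes it at most $\varepsilon$. Finally,
\[
|u|=O\big(R/(\eta t_s^2)\big),\qquad|\dot u|=O\big(R/(\eta t_s^3)\big),\qquad\|b\|\le\|\kappa\|/\omega_-^2 .
\]
We have $\|\kappa\|\le\frac32\sqrt N$ in case (a) and $\|\kappa\|=O(4^rN^{9/2})$ in case (b). This proves Result II.

\subsection{The quantum gate operations}

Results I and II transfer any gate scheme of the wired array to the common line. The duration is the same, and the error of the whole computation grows by at most $\varepsilon$. To exhibit the gates, we recall one such scheme, of the conditional-rotation type introduced in Ref.~\onlinecite{lloyd}.

In this section only, we use the usual two-level description of flux qubits\cite{mss},
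\begin{equation}
H_q=\sum_j\big({\cal C}_{2,j}(t)\,Z_j+\Delta_j(t)\,X_j\big)+\sum_j{\cal C}_{1,j}\,Z_jZ_{j+1}.
\end{equation}
The fixed couplings ${\cal C}_{1,j}$ come from the mutual inductances. The tilts ${\cal C}_{2,j}$ and tunneling amplitudes $\Delta_j$ are set by $z_j$, with $\Delta_j=0$ at full barrier, where the untilted flux states are degenerate. The error of this description belongs to the wired array. Results I--III do not depend on it.

Let the couplings alternate between nonzero values ${\cal C}_1$ and ${\cal C}_1'$ of different modulus. Keep the odd loops untilted and at full barrier, so that their $Z_j$ are conserved. Each even loop then sees one of four distinct biases $h=\pm{\cal C}_1\pm{\cal C}_1'$, according to the state of its neighbors. Let $\Pi_h$ be the corresponding projectors.

The controls supply $X$ and $Z$, and hence $Y$. Repeated commutators with $\sum_hh\,\Pi_hZ$ give $\sum_hh^k\Pi_hX$ and $\sum_hh^k\Pi_hY$ for every $k$. By Vandermonde's determinant, the generated Lie algebra is $su(2)^{\oplus4}$. On a compact connected semisimple group, a right-invariant system with bounded controls that generates the whole Lie algebra reaches every element at one common time\cite{js}. An end loop is treated in the same way, with two biases.

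There is thus a time $t_g$, independent of $N$, in which every even loop receives four freely chosen $SU(2)$ rotations, one for each state of its neighbors. Different loops may receive different rotations. The same holds for the odd loops.

\emph{Single qubit operations:} Choose the same rotation for all four states. This gives the phase flip and the Hadamard transformation, up to an overall phase. Choosing the identity stores the qubit, although the couplings remain on.

\emph{Double qubit operations:} Choose $iX$ when a selected neighbor is up, and the identity otherwise. This is the controlled-NOT in the form given in Ref.~\onlinecite{haw}. A phase gate on the control removes the factor $i$. The controlled phase flip follows with $iZ$.

A layer of arbitrarily many disjoint gates of these kinds takes at most $4t_g$. By Results I and II, it takes the same time with a single line.

\subsection{Operational time scales and drive strength}

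Since the time scales are those of the wired array, the remaining question is how large the drive and the junctions must be. We now show that one of them has to grow with $N$, whatever the waveform. Let all $E_j=E$, and let $\psi_0$ be the ground state of $H_0$. For each sign pattern $\sigma\in\{\pm1\}^N$ consider the constant protocol $z_j^\sigma=-i\sigma_je^{-i\theta_j}$, which pushes each loop in a prescribed direction.

{\bf III.} \emph{There are constants $c,c'>0$, depending only on $E$ and $\omega_\pm$, with the following property. Let $N$, $K$, $b$ and $\theta$ be arbitrary, and let $\Lambda\ge1$, $A\ge1$ and $T\le c/\Lambda$. Suppose that for every $\sigma$, some waveform of peak flux at most $A$, applied to the array with energies $\Lambda E$, gives $\|(U_{bu}-e^{i\chi}W[z^\sigma])\psi_0\|\le cT$. Then}
\begin{equation}
\Lambda^2\ \ge\ c'\,N\,\frac{\ln(1/T)}{\ln^2(A/T)} .
\label{lower}
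\end{equation}

The proof is a counting argument, in the spirit of information bounds on control\cite{lm}. We use the scalar product $(y,y')=N^{-1}\sum_jy_jy_j'$ and its norm $\|y\|_N$. Error terms for vectors refer to this norm, and their constants depend only on $E$ and $\omega_\pm$. We take $c\le\min(\frac12,\omega_+^{-2})$.

\emph{The mean charges:} Let $\psi_0$ evolve under $H[\zeta]$ with $|\zeta_j|\le\Lambda$. Initially $P^2\le\omega_+$, so $P(t)=O(1)$ by Eq.~(\ref{energy}). Also initially,
\[
\langle J_j\rangle=\xi_je^{i\theta_j},\qquad1\ge\xi_j=e^{-\langle\varphi_j^2\rangle/2}\ge\xi:=e^{-1/(4\omega_-)} .
\]
The equations $d\langle J_j\rangle/dt=i\langle J_j(p_j+\frac12)\rangle$ and $d\langle\varphi\rangle/dt=\langle p\rangle$ show that $\langle J\rangle$ and $\langle\varphi\rangle$ change by $O(T)$. Integrating $d\langle p\rangle/dt=-K\langle\varphi\rangle+\langle F\rangle$ gives
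\[
\langle p_j(T)\rangle=-E\xi_j\int_0^T{\rm Im}\big(\zeta_je^{i\theta_j}\big)dt+O(\Lambda T^2).
\]
For the target this is $ET\xi_j\sigma_j+O(T^2)$. For the common line, including the displacement, the mean charge is
\[
\dot a(T)-\Lambda E\int_0^TG(a(t))\,dt+O(\Lambda T^2),\qquad G_j(a)=\xi_j\sin(a_j+\theta_j).
\]

Consider two states at distance $\varepsilon\le\frac12$, in which an observable has standard deviations $s$ and $s'$ and means differing by $\Delta$. Centering the observable at one mean and using the Cauchy--Schwarz inequality gives $|\Delta|\le\varepsilon(s+s'+|\Delta|)$. Hence $|\Delta|\le2\varepsilon(s+s')$. The vectors of standard deviations of the $p_j$ are $O(1)$ by Eq.~(\ref{energy}), since displacements do not alter them. With $\varepsilon=cT$ and $\Lambda T\le c$, all errors are $O(cT)$. For small enough $c$,
\begin{equation}
\Big\|ET(\xi_j\sigma_j)_j-\dot a(T)+\Lambda E\int_0^TG(a(t))\,dt\Big\|_N\le\tfrac12ET\xi .
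\label{kick}
\end{equation}
In particular, $\|\dot a(T)\|_N\le3\Lambda ET$.

Now take the scalar product of the vector in Eq.~(\ref{kick}) with $\sigma$. It follows that either $y=\dot a(T)/(3\Lambda ET)$, or $y=-G(a(t))$ for some $t$, satisfies
\begin{equation}
\|y\|_N\le1,\qquad(\sigma,y)\ge\lambda:=\frac{\xi}{8\Lambda}.
\label{corr}
\end{equation}

\emph{The number of responses:} Normalize $\max_j|b_j|=1$, so that $|u|\le A$. The response is
\[
a(t)=\sum_{k\ge0}(-1)^kK^{k+1}b\int_0^t\frac{(t-s)^{2k+1}}{(2k+1)!}\,u(s)\,ds .
\]
The $k$th term of $a$ or $\dot a$ has norm at most $A\omega_+^2T^k$. Fix a small constant $c_1$. Up to an error $c_1T/2$, every $a(t)$ and $\dot a(t)$ lies in a ball of radius $O(A)$ in the span of $Kb,\dots,K^mb$, where $m=O\big(\ln(A/T)/\ln(1/T)\big)$. All these vectors, for all admissible waveforms, are therefore covered by $[O(A/T)]^m$ balls of radius $c_1T$.

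The map $G$ does not increase distances, and $T\le1/\Lambda$. For small $c_1$, the vectors $y$ of Eq.~(\ref{corr}) are thus covered by ${\cal N}$ balls of radius $\lambda/4$, where
\[
\ln{\cal N}=O\big(\ln^2(A/T)/\ln(1/T)\big).
\]
Doubling the radius, we may choose the centers among the vectors $y$. Every $\sigma$ then has $(\sigma,y_0)\ge\lambda/2$ for some center $y_0$. By Hoeffding's inequality\cite{hoeffding}, one center serves at most a fraction $e^{-N\lambda^2/8}$ of the sign patterns. Hence $\ln{\cal N}\ge N\lambda^2/8$, which is Eq.~(\ref{lower}).

\emph{Consequences:} With the circuit unchanged, take $\Lambda=1$ and $T=c$. Then Eq.~(\ref{lower}) requires $\ln A$ to be at least of order $\sqrt N$. The drive in Result I therefore cannot be polynomial in general.

Next fix $r$ with $\log_2N\le r\le N$. Suppose that some design reproduces all protocols with peak flux $2^{O(r)}{\rm poly}(N,T,1/T,1/\varepsilon)$, as case (b) does. If $\Lambda\le N$, apply Result III with $T=c\,2^{-r}$ and $\varepsilon=cT$. Then $\ln(A/T)=O(r)$, so $\Lambda^2$ is at least of order $N/r$. The same conclusion is trivial if $\Lambda>N$. Together with Eq.~(\ref{lamb}), this fixes the smallest enlargement for which such a guarantee can hold:
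\begin{equation}
\Lambda_{\min}=\Theta\big(\sqrt{N/r}\big),\qquad\text{and}\qquad\Lambda_{\min}=\Theta\big(\sqrt{N/\ln N}\big)\ \text{ for a polynomial drive.}
\label{opt}
\end{equation}

\subsection{Read-in and read-out}

Results I and II approximate the evolution itself, so the waveform does not depend on the input state. The qubits stay in their own loops and need no encoding or routing. A state error $\varepsilon$ changes the probability of any measurement outcome by at most $\varepsilon$.

When Result II is used to copy given fluxes $x(t)$, the final displacement in Eq.~(\ref{frame}) is omitted. This shifts the measured fluxes by the known vector $a(T)$, which can be added to the recorded values. Preparation of the input and the detectors, such as the dc-SQUIDs of Ref.~\onlinecite{haw}, are assumed to be available as for the wired array. The common line replaces only the lines that perform the gates.

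\subsection{Discussion}

We have extended gate operation by a common tilt from one pair of rf-SQUIDs to arrays of any size with fixed couplings. Unlike the global schemes of Refs.~\onlinecite{cesa,cioni,menta,werner}, the mechanism preserves both the number of qubits and the running time, including all parallelism. Result I says exactly when an unchanged circuit allows this, and Eq.~(\ref{opt}) gives the optimal exchange between drive amplitude and junction size.

These are statements about the lumped Hamiltonian (\ref{ham}) with known parameters. The polynomial in Result II has a high degree, which we have not optimized. The computation is not lengthened, but a strong and fast drive can introduce noise of its own, and the lumped description fails once junction voltages or drive frequencies approach the superconducting gap. We therefore make no claim that the waveforms are practical for present devices. Schemes with slow controls\cite{werner} remain preferable where bandwidth is the scarce resource.

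Two questions remain. The optimality in Eq.~(\ref{opt}) concerns guarantees that cover short protocols as well as long ones, and a smaller $\Lambda$ may suffice if only slow protocols are required. At fixed $T$ and $\Lambda=9$, with $T$ small enough for Result III, our bounds place the necessary amplitude between $e^{c''\sqrt N}$, for a constant $c''>0$, and $2^{O(N)}$. The true growth is open.

\end{document}
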